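\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{url}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Sph{\mathbb S}
\def\A{\mathbf A}
\def\X{\mathbf X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conj}{Conjecture}[section]
\numberwithin{equation}{section}

\title{The Fejes T\'oth conjecture for at most $2d$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N$ lines through the origin of $\R^d$, consider the sum of their pairwise non-obtuse angles. The Fejes T\'oth conjecture asserts that a repeated orthonormal basis maximizes this sum. We prove the conjecture for all $N\leq 2d$ in every dimension and find all maximizers. This follows from a sharp matrix inequality: a Hermitian matrix with unit diagonal and entries of modulus at most one has at most $\frac2\pi\sum_{i<j}\arcsin|A_{ij}|$ non-positive eigenvalues. For the continuous problem we show, in every dimension, that an orthonormal basis uniquely maximizes the expected $\alpha$-th power of the angle when $\alpha\geq 4/3$. The threshold exponent, conjectured to be $1$, was known to be less than $2$.
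\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A=(A_{ij})$ be a Hermitian $N\times N$ matrix with unit diagonal. We define its \emph{angular energy} by
$$E(\A)=\sum_{i<j}w(A_{ij}),\qquad\text{where}\qquad w(t)=\frac2\pi\arcsin\min\{|t|,1\}.$$
If $\A$ is the Gram matrix of unit vectors $\X=\{x_i\}_{i=1}^N\subset\R^d$, we also write $E(\X)$. The lines spanned by unit vectors $x$ and $y$ form the angle $\theta(x,y)=\arccos|\langle x,y\rangle|$, so
\begin{equation}\label{eq:sum}
\sum_{i<j}\theta(x_i,x_j)=\frac\pi2\left(\binom N2-E(\X)\right).
\end{equation}

Fejes T\'oth \cite{FT} conjectured in 1959 that, for $d=3$, the sum \eqref{eq:sum} is largest when the lines are spread as evenly as possible over the coordinate axes. He proved this for $N\leq6$. The conjecture was later stated for all $d$ by Petrov \cite{Pet}. It is true for $d=2$ \cite{FVZ,Pet,BM} and open for every $d\geq3$. We know of no earlier proof of a case with $N>d\geq4$. Asymptotic upper bounds were given by Fodor, V\'igh, and Zarn\'ocz \cite{FVZ}, Bilyk and Matzke \cite{BM}, and Gorbachev and Lepetkov \cite{GL}. The last paper also shows that the linear programming bound is not sharp for $d=3$.

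Two weaker forms of the conjecture have been studied. In the first, $w(t)$ is replaced by the larger function $|t|$. Glazyrin and Park \cite{GP} proved that $\sum_{i<j}|\langle x_i,x_j\rangle|\geq N-d$, which is sharp for $d\leq N\leq2d$, and extended this to $|t|^p$ for $p$ close to $1$. Such results do not settle the problem for angles, since $w(t)<|t|^p$ for $|t|$ slightly less than $1$, whatever the value of $p$.

In the second form, due to Lim and McCann \cite{LM1,LM2}, the angles are raised to a power $\alpha>1$. They showed that there is a threshold $\alpha_d$ above which an orthonormal basis is the unique maximizer of the expected value of $\theta^\alpha$ over probability measures. Together with an appendix by Bilyk et al., their work \cite{LM2} gives $1\leq\alpha_d<2$. The conjecture for all $N$ divisible by $d$ is equivalent to $\alpha_d=1$ (see also \cite{BMN}).

In this paper we prove the conjecture itself for $N\leq2d$, in all dimensions. Theorem~\ref{thm:lines} states that
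$$\sum_{i<j}\theta(x_i,x_j)\leq\frac\pi2\left(\binom N2-N+d\right)$$
and lists the cases of equality, which form continuous families. It follows from Theorem~\ref{thm:matrix}, according to which $E(\A)$ is at least the number of non-positive eigenvalues of $\A$. For measures, and so for arbitrarily many lines, Theorem~\ref{thm:cont} gives $\alpha_d\leq4/3$ for every $d$. We do not settle the conjecture for $N>2d$. In particular, for $d=3$ our exact range is that of Fejes T\'oth.

The proof of Theorem~\ref{thm:matrix} is an induction in which a heavy row is deleted, as in the second proof of the bound for $|t|$ in \cite{GP}. For the angular energy a heavy row need not exist. In that case we project along a randomly chosen vector and discard at most one other vector, which reduces the theorem to an inequality for spherical triangles. Averaging over a pivot and charging the loss to triples is an idea from the analysis of clustering algorithms by Ailon, Charikar, and Newman \cite{ACN}. Sums of arcsines also occur, in a different setting, in Peyre's bounds on maximal correlations \cite{Pey}.

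Section~\ref{sec:aux} contains the inequality for triangles, and Section~\ref{sec:bounds} applies it to matrices and lines. Section~\ref{sec:cont}, which is independent of these two, treats measures. In Section~\ref{sec:disc} we explain what prevents the method from reaching larger $N$.

\section{An auxiliary inequality for spherical triangles}\label{sec:aux}

In this section $\{i,j,k\}=\{1,2,3\}$. Given $w_1,w_2,w_3\in[0,1)$, we put $\phi_i=\frac\pi2w_i$ and
\begin{equation}\label{eq:W}
W_i=w\left(\frac{\sin\phi_i+\sin\phi_j\sin\phi_k}{\cos\phi_j\cos\phi_k}\right),\qquad\Phi_i=\frac\pi2W_i.
\end{equation}
If $w_i=w(\langle x_j,x_k\rangle)$ for three unit vectors, then $W_i$ bounds the energy of the pair $x_j,x_k$ after it is projected to $x_i^\perp$ and normalized. The fraction in \eqref{eq:W} is at least $1$ exactly when $\sin\phi_i\geq\cos(\phi_j+\phi_k)$. Thus all $W_i$ equal $1$ if $w_1+w_2+w_3\geq1$, and all are less than $1$ otherwise.

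The first lemma is an exact formula for the increase in energy. It uses the function
$$\eta(a,\Phi)=2\arctan\left(\tan\frac a2\,\tan\frac\Phi2\right),\qquad a,\Phi\in\left[0,\frac\pi2\right].$$

\begin{lemma}\label{lem:id}
If $w_1+w_2+w_3<1$, then
$$\Phi_i-\phi_i=\eta(\phi_k,\Phi_j)+\eta(\phi_j,\Phi_k).$$
\end{lemma}

\begin{proof}
By symmetry we may take $i=1$. If $\phi_2=\phi_3=0$, both sides vanish, so we assume that this is not the case. On $\Sph^2$, let $v_1$ be the north pole. Let $v_2$ and $v_3$ have latitudes $\phi_3$ and $-\phi_2$, and longitudes that differ by $\frac\pi2-\Phi_1\in(0,\frac\pi2]$. Then
$$\langle v_1,v_2\rangle=\sin\phi_3,\qquad\langle v_1,v_3\rangle=-\sin\phi_2,$$
$$\langle v_2,v_3\rangle=\cos\phi_2\cos\phi_3\sin\Phi_1-\sin\phi_2\sin\phi_3=\sin\phi_1.$$
So the arc $v_2v_3$ has length $\frac\pi2-\phi_1$. By the spherical law of cosines, the angle at $v_2$ between this arc and the southward meridian has cosine
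$$-\frac{\langle v_1,v_3\rangle-\langle v_1,v_2\rangle\langle v_2,v_3\rangle}{\cos\phi_3\cos\phi_1}=\sin\Phi_2.$$
This angle is therefore $\frac\pi2-\Phi_2$. In the same way, the angle at $v_3$ between the arc and the northward meridian is $\frac\pi2-\Phi_3$.

The arc meets the equator at one point $o$. For $m=2,3$, consider the right triangle whose vertices are $o$, $v_m$, and the point of the equator with the same longitude as $v_m$. Let $c_m$ be its hypotenuse and $b_m$ its leg on the equator. Then $c_2+c_3=\frac\pi2-\phi_1$ and $b_2+b_3=\frac\pi2-\Phi_1$, so
$$\Phi_1-\phi_1=(c_2-b_2)+(c_3-b_3).$$

For a spherical triangle with sides $a,b,c$ and opposite angles $A,B,C$, Napier's analogy reads
$$\tan\frac{c-b}2=\tan\frac a2\cdot\frac{\sin\frac{C-B}2}{\sin\frac{C+B}2}.$$
Taking $a=\phi_3$, $B=\frac\pi2-\Phi_2$, and $C=\frac\pi2$, we get $c_2-b_2=\eta(\phi_3,\Phi_2)$. If $\phi_3=0$, the triangle is a single point and this equality holds trivially. Likewise $c_3-b_3=\eta(\phi_2,\Phi_3)$.
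\end{proof}

\begin{lemma}\label{lem:triple}
For all $w_1,w_2,w_3\in[0,1)$,
\begin{equation}\label{eq:triple}
\sum_{i=1}^3(1-w_j-w_k)\,W_i\leq w_1+w_2+w_3.
\end{equation}
If equality holds, then either $w_1+w_2+w_3=1$ or at most one $w_i$ is positive.
\end{lemma}

\begin{proof}
Let $\sigma=w_1+w_2+w_3$. If $\sigma\geq1$, the left-hand side equals $3-2\sigma$. This is at most $\sigma$, with equality only for $\sigma=1$.

Suppose that $\sigma<1$. For $a\in(0,\frac\pi2)$, the derivative
$$\frac{\partial\eta}{\partial\Phi}(a,\Phi)=\frac{\sin a}{1+\cos a\cos\Phi}$$
is strictly increasing in $\Phi\in[0,\frac\pi2]$. Since $\eta(a,0)=0$ and $\eta(a,\frac\pi2)=a$, convexity gives
\begin{equation}\label{eq:eta}
\eta(a,\Phi)\leq\frac2\pi\,a\,\Phi,
\end{equation}
and the inequality is strict for $\Phi\in(0,\frac\pi2)$. For $a=0$ both sides are zero. Lemma~\ref{lem:id} now yields
$$W_i\leq w_i+w_kW_j+w_jW_k.$$
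The sum of these three inequalities is \eqref{eq:triple}. If two of the weights, say $w_2$ and $w_3$, are positive, then $\phi_3$ and $\Phi_2$ lie in $(0,\frac\pi2)$, and \eqref{eq:eta} is strict for this pair.
\end{proof}

\section{Sharp bounds for the angular energy}\label{sec:bounds}

We first apply Lemma~\ref{lem:triple} to matrices. These need not be positive semi-definite.

\begin{theorem}\label{thm:matrix}
If a Hermitian $N\times N$ matrix $\A$ with unit diagonal has at most $d$ positive eigenvalues, then
$$E(\A)\geq N-d.$$
\end{theorem}

\begin{proof}
We use induction on $N$, for all $d$ at once. The cases $N\leq1$, including the empty matrix, are trivial. Recall that passing to a principal submatrix does not increase the number of positive eigenvalues. Put
$$w_{ij}=w(A_{ij}),\qquad\delta_i=\sum_{j\neq i}w_{ij}.$$
If $\delta_i\geq1$ for some $i$, we delete the $i$-th row and column and obtain $E(\A)\geq\delta_i+(N-1-d)\geq N-d$. It is therefore enough to treat matrices satisfying
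\begin{equation}\label{eq:light}
\delta_i\leq1\ \text{ for all }i,\qquad|A_{ij}|<1\ \text{ for all }i\neq j.
\end{equation}

Fix $i$, and let $\A^{(i)}$ be the normalized Schur complement
$$A^{(i)}_{jk}=\frac{A_{jk}-A_{ji}A_{ik}}{\sqrt{1-|A_{ij}|^2}\,\sqrt{1-|A_{ik}|^2}},\qquad j,k\neq i.$$
This matrix is Hermitian with unit diagonal, and $\A$ is congruent to $(1)\oplus\A^{(i)}$. By Sylvester's law of inertia, $\A^{(i)}$ has at most $d-1$ positive eigenvalues. Write $w^{(i)}_{jk}=w(A^{(i)}_{jk})$. We apply the induction hypothesis to $\A^{(i)}$, and also to $\A^{(i)}$ with the row and column $l$ deleted:
$$\sum_{\substack{j<k\\ j,k\neq i}}w^{(i)}_{jk}\geq N-d,\qquad\qquad
\sum_{\substack{j<k\\ j,k\notin\{i,l\}}}w^{(i)}_{jk}\geq N-d-1\quad(l\neq i).$$
Multiply the first inequality by $1-\delta_i$ and the inequality with index $l$ by $w_{il}$. These multipliers are non-negative and their sum is $1$. The pair $\{j,k\}$ is missing only for $l=j$ and $l=k$, so adding gives
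\begin{equation}\label{eq:pivot}
\sum_{\substack{j<k\\ j,k\neq i}}(1-w_{ij}-w_{ik})\,w^{(i)}_{jk}\geq N-d-\delta_i.
\end{equation}

Now we sum \eqref{eq:pivot} over $i$ and group the terms on the left by the unordered triple $\{i,j,k\}$. Each coefficient $1-w_{ij}-w_{ik}$ is non-negative by \eqref{eq:light}. Also
$$|A_{jk}-A_{ji}A_{ik}|\leq|A_{jk}|+|A_{ij}||A_{ik}|,$$
so $w^{(i)}_{jk}$ is at most the number $W_i$ that \eqref{eq:W} assigns to the weights $w_{jk},w_{ik},w_{ij}$. By Lemma~\ref{lem:triple}, the three terms belonging to $\{i,j,k\}$ add up to at most $w_{ij}+w_{ik}+w_{jk}$. Each pair lies in $N-2$ triples, and $\sum_i\delta_i=2E(\A)$. Hence
\begin{equation}\label{eq:final}
(N-2)E(\A)\geq\sum_i\sum_{\substack{j<k\\ j,k\neq i}}(1-w_{ij}-w_{ik})\,w^{(i)}_{jk}\geq N(N-d)-2E(\A),
\end{equation}
which gives $E(\A)\geq N-d$.
\end{proof}

For Gram matrices this is the conjectured bound, and the proof also identifies the extremal configurations. Lines are counted with multiplicity.

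\begin{theorem}\label{thm:lines}
The sum of the pairwise angles between $N$ lines through the origin of $\R^d$ is at most
$$\frac\pi2\left(\binom N2-N+d\right).$$
Equality holds if and only if $\R^d$ is an orthogonal direct sum of subspaces, each line lies in one of the summands, and each summand is one of the following:
\begin{enumerate}
\item[(i)] a line, taken once or twice;
\item[(ii)] a plane with three lines whose pairwise angles add up to $\pi$;
\item[(iii)] a plane with four lines forming two orthogonal pairs.
\end{enumerate}
In particular, the Fejes T\'oth conjecture is true whenever $N\leq2d$.
\end{theorem}

\begin{proof}
Choose a unit vector on each line. The Gram matrix has rank at most $d$, so the bound follows from Theorem~\ref{thm:matrix} and \eqref{eq:sum}. In each of (i)--(iii) the energy equals the number of lines minus the dimension, so the listed configurations attain the bound. For $d\leq N\leq2d$ they include the repeated orthonormal basis, and for $N<d$ the conjecture is trivial.

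Conversely, let $E(\X)=N-d$. By Theorem~\ref{thm:matrix}, the vectors span $\R^d$. Join two vectors by an edge if they are not orthogonal. The connected components of this graph span mutually orthogonal subspaces. Energy, cardinality, and rank are all additive over components, so each component gives equality in Theorem~\ref{thm:matrix}. We may thus assume that the graph is connected.

We have $\delta_i\leq1$ for all $i$, since otherwise deleting $x_i$ would give $E(\X)>N-d$. If two vectors are parallel, they therefore have no other neighbors, and we are in case (i). Suppose no two are parallel. The case $N=1$ is again (i). The case $N=2$ is impossible, because then $d=2$ and $E(\X)>0$. So let $N\geq3$.

Condition \eqref{eq:light} holds, and both inequalities in \eqref{eq:final} are equalities. Hence the estimate for every triple is an equality. Take a triple that contains at least two edges. By Lemma~\ref{lem:triple}, its weights add up to $1$, so its three numbers $W_i$ equal $1$. Label the triple so that $w_{jk}>0$. The coefficient $1-w_{ij}-w_{ik}=w_{jk}$ is positive, which forces $w^{(i)}_{jk}=1$. This means that the projections of $x_j$ and $x_k$ to $x_i^\perp$ are parallel, so the triple is coplanar.

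Thus any two edges with a common vertex span the same plane, and connectedness gives $d=2$. Among three distinct lines in a plane at most one pair is orthogonal. Consequently the weights of every triple add up to $1$, and
$$\binom N3=(N-2)E(\X)=(N-2)^2.$$
It follows that $N=3$ or $N=4$. For $N=3$ the angle sum is $\pi$, which is case (ii). For $N=4$ the angle sum is $2\pi$. The four angles between cyclically consecutive lines add up to at most $\pi$, so the other two angles are right. This is case (iii).
\end{proof}

Since Theorem~\ref{thm:matrix} covers complex matrices, the bound of Theorem~\ref{thm:lines} holds for lines in $\C^d$ as well. Since $w(t)\leq|t|$, it implies the bound of \cite{GP} for the sum of cosines. It also proves the conjecture of Lim and McCann \cite[Conjecture 2]{LM1} in the same range.

\begin{corollary}
For $d\leq N\leq2d$ and every $\alpha>1$, the sum $\sum_{i<j}\theta(x_i,x_j)^\alpha$ is maximal exactly when the lines are $d$ mutually orthogonal lines, $N-d$ of which are taken twice.
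\end{corollary}

\begin{proof}
We have $(2\theta/\pi)^\alpha\leq2\theta/\pi$, with equality only for $\theta\in\{0,\frac\pi2\}$. The stated configurations are the only maximizers in Theorem~\ref{thm:lines} that have no other angles.
\end{proof}

\section{Maximizing powers of angles over measures}\label{sec:cont}

For a Borel probability measure $\mu$ on $\Sph^{d-1}$ and a continuous function $f$ on $[-1,1]$, let
$$I_f(\mu)=\iint f(\langle x,y\rangle)\,d\mu(x)\,d\mu(y).$$
The matrix $S=\int xx^{T}d\mu(x)$ has trace $1$, which gives the frame bound
\begin{equation}\label{eq:frame}
I_{t^2}(\mu)=\operatorname{tr}S^2\geq\frac1d.
\end{equation}

\begin{theorem}\label{thm:cont}
Let $d\geq2$ and $\alpha\geq4/3$. Every Borel probability measure $\mu$ on $\Sph^{d-1}$ satisfies
$$\iint\left(\frac2\pi\,\theta(x,y)\right)^\alpha d\mu(x)\,d\mu(y)\leq1-\frac1d.$$
Equality holds if and only if $\mu$ gives mass $1/d$ to each of $d$ mutually orthogonal lines.
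\end{theorem}

A pointwise comparison with $t^2$, the method used in \cite{BM}, proves this only for $\alpha\geq2$. For smaller $\alpha$, pairs of nearby lines contribute too much. The next lemma will show that such pairs are paid for by their interaction with the remaining lines. We put $\psi(t)=|t|-t^2$.

\begin{lemma}\label{lem:psi}
Let $x,x',y$ be unit vectors with $\langle x,x'\rangle=\cos\theta$, where $0\leq\theta\leq\frac\pi2$. Then
$$\psi(\langle x,y\rangle)+\psi(\langle x',y\rangle)\geq(1-\sin\theta)\,|\langle x-x',y\rangle|.$$
\end{lemma}

\begin{proof}
Write $t=\langle x,y\rangle=\sin\beta$ and $t'=\langle x',y\rangle=\sin\beta'$ with $\beta,\beta'\in[-\frac\pi2,\frac\pi2]$. The triangle inequality on the sphere gives $|\beta-\beta'|\leq\theta$.

If $tt'\leq0$, then $|t|,|t'|\leq\sin\theta$, and so
$$\psi(t)+\psi(t')\geq(1-\sin\theta)(|t|+|t'|)=(1-\sin\theta)|t-t'|.$$
Otherwise we may assume that $0<t'\leq t$. Then $t-t'\leq\sin(\beta-\beta')\leq\sin\theta$, and
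\[\psi(t)+\psi(t')=\psi(t-t')+2t'(1-t)\geq(1-\sin\theta)(t-t').\qedhere\]
\end{proof}

We combine this lemma with the standard optimality conditions for an energy minimizer (see, for instance, \cite{Bj}). For the rest of the section, let
$$g(t)=\sqrt{1-t^2}\left(1-\sqrt{1-t^2}\right),\qquad f(t)=\frac{6|t|+4t^2}{10+3g(t)}.$$
Since $0\leq g\leq\frac14$, we have $\frac{40}{43}t^2\leq f(t)\leq|t|$.

\begin{proposition}\label{prop:f}
Every Borel probability measure $\mu$ on $\Sph^{d-1}$ satisfies $I_f(\mu)\geq1/d$.
\end{proposition}

\begin{proof}
By weak$^*$ compactness we may assume that $\mu$ minimizes $I_f$. Let $I=I_f(\mu)$, which is positive by \eqref{eq:frame}, and let
$$U(x)=\int f(\langle x,y\rangle)\,d\mu(y),\qquad V(x)=\int\psi(\langle x,y\rangle)\,d\mu(y).$$
Mixing $\mu$ with a small point mass at $x$ cannot decrease $I_f$, so $U(x)\geq I$ for every $x\in\Sph^{d-1}$. As $\int U\,d\mu=I$, we get $U=I$ almost everywhere with respect to $\mu$. From $f(t)\leq|t|$ and $U\geq I$ it follows that
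$$\int|\langle v,y\rangle|\,d\mu(y)\geq I\,\|v\|\qquad\text{for all }v\in\R^d.$$
We integrate Lemma~\ref{lem:psi} in $y$ and use $\|x-x'\|\geq\sin\theta$ to obtain
$$V(x)+V(x')\geq I\,g(\langle x,x'\rangle).$$
Both $V$ and $g$ are even, so this holds for all $x,x'\in\Sph^{d-1}$. Multiply by $f(\langle x,x'\rangle)$ and integrate with respect to $\mu\times\mu$. The left-hand side becomes $2\int UV\,d\mu=2I\cdot I_\psi(\mu)$. Dividing by $I$, we find
$$2I_\psi(\mu)\geq I_{fg}(\mu).$$
By the definition of $f$, we have $10f=10t^2+6\psi-3fg$. Therefore $I\geq I_{t^2}(\mu)\geq1/d$.
\end{proof}

It remains to compare two functions of one variable.

\begin{lemma}\label{lem:comp}
For $0<\theta<\frac\pi2$ we have $(2\theta/\pi)^{4/3}<1-f(\cos\theta)$.
\end{lemma}

\begin{proof}
Let $\rho(\theta)=(2\theta/\pi)^{4/3}$ and $P(\theta)=6-6\cos\theta+3\sin\theta+\sin^2\theta$. Then
$$1-f(\cos\theta)=\frac{P(\theta)}{10+3g(\cos\theta)}\geq\frac4{43}P(\theta).$$
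On $(0,\frac\pi3]$ it is thus enough to show that $G=P-\frac{43}4\rho$ is positive. Direct evaluation gives the following bounds.
$$\begin{array}{c|cccccc}
\theta&\pi/18&2\pi/18&3\pi/18&4\pi/18&5\pi/18&6\pi/18\\ \hline
P(\theta)\geq&0.642&1.504&2.553&3.745&5.028&6.348\\
\frac{43}4\rho(\theta)\leq&0.575&1.447&2.485&3.647&4.910&6.261
\end{array}$$
So $G>0.05$ at these six points. Since $P''=6\cos\theta-3\sin\theta+2\cos2\theta\leq8$, we have
$$G''(\theta)\leq8-\frac{172}{9\pi^2}\left(\frac{2\theta}\pi\right)^{-2/3}.$$
On $(0,\frac\pi{18}]$ the subtracted term exceeds $8.3$. There $G$ is concave, and $G(0)=0$, so $G>0$. Between two consecutive points of the table, $G''\leq8$ implies that $G$ is at least its linear interpolant minus $(\pi/18)^2<0.031$. Hence $G>0$ on all of $(0,\frac\pi3]$.

On $[\frac\pi3,\frac\pi2]$ we use $f(\cos\theta)\leq h(\theta)$, where $h(\theta)=\frac35\cos\theta+\frac25\cos^2\theta$. On this interval
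$$h''(\theta)=-\frac35\cos\theta-\frac45\cos2\theta\geq\frac1{10},$$
so $1-\rho-h$ is concave. It vanishes at $\frac\pi2$ and equals $\frac35-(\frac23)^{4/3}>0.01$ at $\frac\pi3$. It is therefore positive on $[\frac\pi3,\frac\pi2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
By Lemma~\ref{lem:comp}, $(2\theta/\pi)^\alpha\leq1-f(\cos\theta)$ on $[0,\frac\pi2]$, with equality only at the endpoints. The bound now follows from Proposition~\ref{prop:f}.

If $\mu$ attains the bound, then by continuity any two points of its support are parallel or orthogonal. So $\mu$ is carried by $d$ mutually orthogonal lines, with some masses $m_1,\dots,m_d\geq0$. For such a measure the integral is $1-\sum_am_a^2$, and this equals $1-1/d$ exactly when every $m_a$ is $1/d$.
\end{proof}

Taking $\mu$ to be the uniform measure on $N$ vectors gives the discrete version.

\begin{corollary}
If $d$ divides $N$ and $\alpha\geq4/3$, then $\sum_{i<j}\theta(x_i,x_j)^\alpha$ is maximal exactly when the lines are $d$ mutually orthogonal lines, each taken $N/d$ times.
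\end{corollary}

\section{Discussion}\label{sec:disc}

The full Fejes T\'oth conjecture is equivalent to the family of inequalities
\begin{equation}\label{eq:levels}
E(\X)\geq kN-\binom{k+1}2d,\qquad k=1,2,\dots,
\end{equation}
because the repeated orthonormal basis attains the $k$-th of them when $kd\leq N\leq(k+1)d$. Theorem~\ref{thm:matrix} is the case $k=1$.

The following computation indicates why the same induction stops there. In proving \eqref{eq:levels}, one may delete any row with $\delta_i\geq k$. Suppose that $\delta_i$ is just below $k$ and is spread evenly over many mutually orthogonal vectors. Projecting along $x_i$ then creates energy close to $\frac\pi4k^2$ among these vectors, while lowering the dimension pays for only $\binom{k+1}2$. The inequality $\frac\pi4k^2\leq\binom{k+1}2$ holds for $k=1$, but for $k=2$ it would require $\pi\leq3$. Configurations with only small inner products are well controlled by the frame bound, so one may hope to combine the methods of Sections~\ref{sec:bounds} and~\ref{sec:cont}. We have not found a way to do this that remains sharp on planar configurations.

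Any proof has to be sharp on these, since planar maximizers can be combined orthogonally to match the energy of a repeated basis (see \cite{BM,BMN}). Theorem~\ref{thm:lines} shows that there are no other maximizers when $N\leq2d$, which suggests the following strengthening of the Fejes T\'oth conjecture.

\begin{conj}
For all $N$ and $d$, every configuration of $N$ lines in $\R^d$ with maximal angle sum is contained in a union of mutually orthogonal subspaces of dimension at most two.
\end{conj}

It would also be interesting to know whether \eqref{eq:levels}, like Theorem~\ref{thm:matrix}, holds for all Hermitian matrices with unit diagonal and at most $d$ positive eigenvalues.

\end{document}
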